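\documentclass[12pt]{article}
\usepackage[a4paper,height=220mm,width=155mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\eVq}{\ensuremath{\text{eV}^2}}
\newcommand{\Dma}{\Delta m^2_\text{atm}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Any number of sterile neutrinos at the CNGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limits that a $\nu_\mu$ beam can put on $d_\tau=\sum_{j\ge4}|U_{\tau j}|^2$, the mixing of $\nu_\tau$ with an arbitrary number $N$ of sterile neutrinos, without expanding in the mixing angles. If the new states do not mix with $\nu_\mu$, we prove a bound on the $\nu_\mu\to\nu_\tau$ probability in matter that holds for every sterile mass spectrum. For mixing with $\nu_\tau$ only, the published OPERA counts then give $d_\tau<0.47$ ($0.59$) at 90\% (95\%) CL. The existing limit quoted for all masses, obtained for $N=1$ under the same assumption, is $0.88$. Fits restricted to particular mass ranges remain much stronger within those ranges. For general mixing and averaged sterile oscillations, we derive an explicit limit on $d_\tau$ in terms of the measured probabilities and of the sterile mixing of $\nu_e$ and $\nu_\mu$. It does not depend on $N$, on the phases, on the three-family parameters or on the matter potential. We prove that it is optimal: it is attained with at most two sterile neutrinos. We also bound the error of the averaged approximation, to all orders and for any density profile.
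\end{abstract}

\section{Introduction}

Solar, atmospheric, reactor and accelerator data are well described by oscillations among three neutrinos. Further light states must be sterile, and their mixing with $\nu_e$ and $\nu_\mu$ is tested by disappearance experiments. No intense $\nu_\tau$ source exists, so their mixing with $\nu_\tau$ has to be inferred from neutrinos that have already oscillated.

Donini, Maltoni, Meloni, Migliozzi and Terranova~\cite{Donini} proposed to do this with $\nu_\mu\to\nu_\tau$ appearance at the CNGS beam. They considered one sterile neutrino with $\Delta m^2_{41}\gtrsim0.1~\eVq$, and two values of a CP-violating phase $\delta_3$. With twice the nominal flux and $\delta_3=90^\circ$, they found that a null result would give $\theta_{34}\le25^\circ$ for $\theta_{24}\ge4^\circ$. For $\delta_3=0$ most of the sensitivity was lost. OPERA has since observed $\nu_\tau$ appearance~\cite{OPERA18} and has set the limit $4|U_{\mu4}|^2|U_{\tau4}|^2<0.10$ in the same mass range~\cite{OPERA19}. This limit leaves $U_{\tau4}$ free when $U_{\mu4}$ is small.

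The strongest bounds now come from other experiments. IceCube DeepCore finds $|U_{\tau4}|^2<0.0574$ at 90\% CL for $\Delta m^2_{41}\ge1~\eVq$~\cite{DeepCore}. Atmospheric bounds rely on the matter potential, and can be affected by non-standard interactions~\cite{NSI}. MINOS and NOvA use neutral-current events~\cite{MINOS,NOvA}, and the reach of DUNE in that channel was studied in Ref.~\cite{CFP}. According to the compilation of Bustamante and Liu~\cite{BL}, terrestrial limits reach $0.035$ at best, and each is quoted over a limited range of masses. From the flavour composition of astrophysical neutrinos, and with $U_{e4}=U_{\mu4}=0$, these authors obtain a limit valid for any mass: $|U_{\tau4}|^2<0.88$ at 90\% CL.

All these results assume a single sterile state, for which exact and perturbative probabilities in uniform matter are known~\cite{exact}. Several heavy states are usually treated as a non-unitarity of the three-family mixing matrix, which is correct to leading order in the mixing~\cite{Blennow}. Fong, Minakata and Nunokawa~\cite{FMN} computed the averaged probability to fourth order in uniform matter, and postulated that their formula holds to all orders (see also Ref.~\cite{Fong}). Inequalities that test for sterile neutrinos without reference to a model were proposed for solar experiments in Ref.~\cite{BG}.

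In this paper we obtain three results, valid for any number $N$ of sterile states.
\begin{enumerate}
\item We bound the error made by averaging the fast oscillations, Eq.~\eqref{eq:error}. This proves the all-order formula postulated in Ref.~\cite{FMN}, with an explicit remainder, and extends it to varying density.
\item In the averaged regime we find the largest $\tau$--sterile mixing compatible with a given set of measured probabilities, Eq.~\eqref{eq:limit}. This replaces the scan over phases, mixing angles and sterile spectra by one formula, which we prove to be optimal. We are not aware of an earlier result of this kind.
\item For sterile states that mix with $\nu_\tau$ only, we remove the restriction on the masses altogether, with matter effects included. The CNGS data then improve on the all-mass limit of Ref.~\cite{BL}, see Eq.~\eqref{eq:result}.
\end{enumerate}
We do not improve on the numerical limits of DeepCore or NOvA for the model and the masses that they consider. No simulation is used: all numbers follow from published inputs and from the formulas displayed below.

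In Sec.~\ref{sec:schemes} we define the mass schemes. In Sec.~\ref{sec:probs} we derive the first two results. Sec.~\ref{sec:cngs} collects the experimental inputs, and Sec.~\ref{sec:app} deals with $\tau$ appearance at the CNGS. The limits are presented in Sec.~\ref{sec:results}, and we conclude in Sec.~\ref{sec:concl}.

\section{$(3+N)$ neutrino mass schemes}
\label{sec:schemes}

With $N$ sterile neutrinos the mixing matrix $U$ is unitary of order $3+N$. Propagation over $0\le x\le L$ is governed by
\begin{equation}
 i\,\frac{dS}{dx}=H(x)\,S,\qquad H(x)=\kappa M+V(x),\qquad \kappa=\frac1{2E},
 \label{eq:H}
\end{equation}
where $S(0)=1$ and $M=U\,\mathrm{diag}(m_i^2)\,U^\dagger$. The potential $V$ is Hermitian, independent of the energy and piecewise smooth. In ordinary matter
\begin{equation}
 V=V_eF_e-V_n(F_e+F_\mu+F_\tau),\qquad
 V_e=\sqrt2\,G_Fn_e,\qquad V_n=G_Fn_n/\sqrt2,
 \label{eq:V}
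\end{equation}
where $F_\beta=\ket\beta\bra\beta$. This particular form is not assumed in the derivations of Sec.~\ref{sec:probs}.

We call $F_s$ the projector on all the sterile flavours. The oscillation probabilities of a $\nu_\mu$ beam are
\begin{equation}
 P_{\mu\beta}=\|F_\beta S(L)\ket\mu\|^2,\qquad\beta=e,\mu,\tau,s.
\end{equation}
An event rate measures an average $\langle P_{\mu\beta}\rangle=\int w(\kappa)P_{\mu\beta}\,d\kappa$. The weight $w\ge0$ is normalized to one and includes flux, cross section and efficiency.

Let $\Pi$ project on the mass eigenstates $\nu_1,\nu_2,\nu_3$, whose largest splitting is $\Dma$, and let $Q=1-\Pi$ project on the new ones. We describe the active--sterile mixing by
\begin{equation}
 d_\beta=\bra\beta Q\ket\beta=\sum_{j\ge4}|U_{\beta j}|^2
 \quad(\beta=e,\mu,\tau),\qquad d_s\equiv1-d_e-d_\mu-d_\tau .
\end{equation}
For $N=1$, in the parametrization of Ref.~\cite{Donini} and with $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$,
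\begin{equation}
 d_e=s_{14}^2,\qquad d_\mu=c_{14}^2s_{24}^2,\qquad
 d_\tau=c_{14}^2c_{24}^2s_{34}^2 .
\end{equation}
For $N>1$ and $d_s>0$ we take these relations as the definition of the three angles. The atmospheric phase is $\Delta=\Dma L/4E$. Norms of matrices are operator norms, and $\Var$ denotes total variation.

\section{Averaged probabilities and allowed parameter space}
\label{sec:probs}

\subsection{Averaging of the fast oscillations}

Divide the mass eigenstates into groups of increasing mass, with projectors $Q_0=\Pi$, $Q_1,\dots,Q_n$. Let $g_j>0$ be the gap in $m^2$ between groups $j-1$ and $j$. Let $S_0$ solve Eq.~\eqref{eq:H} with $V$ replaced by $\sum_jQ_jVQ_j$. The averaged approximation is the incoherent sum
\begin{equation}
 P_\beta\equiv\Big\langle\sum_{j=0}^n\|F_\beta S_0(L)Q_j\ket\mu\|^2\Big\rangle .
 \label{eq:avg}
\end{equation}
Assume that $w$ has compact support and vanishes for $E>E_\text{max}$. Let $\Omega$ be the largest difference between two eigenvalues of $V(x)$ along the path. We will show that
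\begin{equation}
 \big|\langle P_{\mu\beta}\rangle-P_\beta\big|\le
 \left[2E_\text{max}\Big(\Omega+\Var V+\tfrac34\Omega^2L\Big)
 +\frac{\sqrt{d_\mu}\,\Var w}{L}\right]\sum_{j=1}^n\frac1{g_j}.
 \label{eq:error}
\end{equation}

The first term bounds the transitions between groups induced by matter. To derive it we use a standard rotation followed by an integration by parts~\cite{SW}. For a given gap, put $Q^+=Q_j+\dots+Q_n$ and $Q^-=1-Q^+$, and define
\begin{equation}
 Y=Q^+VQ^-,\qquad V_o=Y+Y^\dagger,\qquad V_d=V-V_o .
\end{equation}
Subtracting a multiple of the identity from $V$ shows that $\|V_o\|=\|Y\|\le\Omega/2$. Moreover, $V_d=(V+RVR)/2$ with $R=Q^+-Q^-$ unitary. The eigenvalue spread and the total variation of $V_d$ therefore do not exceed those of $V$. Now set
\begin{equation}
 X=\int_0^\infty e^{-\sigma\kappa M}\,Y\,e^{\sigma\kappa M}\,d\sigma,
 \qquad K=X-X^\dagger .
\end{equation}
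The integrand has norm at most $\|Y\|e^{-\sigma\kappa g_j}$, so that
\begin{equation}
 [\kappa M,K]=V_o,\qquad \|K\|\le\frac{\Omega}{2\kappa g_j},\qquad
 \Var K\le\frac{\Var V}{\kappa g_j}.
\end{equation}
If $S_d$ is the evolution with potential $V_d$, the first of these relations gives
\begin{equation}
 \frac{d}{dx}\Big[S_d^\dagger(1+K)S\Big]
 =S_d^\dagger\Big(\frac{dK}{dx}+i[V_d,K]-iKV_o\Big)S .
\end{equation}
We integrate this identity, counting the jumps of $K$, and use $\|[V_d,K]\|\le\Omega\|K\|$. The result is
\begin{equation}
 \|S(L)-S_d(L)\|\le\frac{2E}{g_j}\Big(\Omega+\Var V+\tfrac34\Omega^2L\Big).
\end{equation}
Repeating the step for each gap leads from $S$ to $S_0$. For two unit vectors, the expectation values of a projector differ by at most the distance between the vectors. This gives the first term of Eq.~\eqref{eq:error}.

The second term bounds the interference between groups, which equals $2\,\mathrm{Re}\sum_{j=1}^nf_j$ with
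\begin{equation}
 f_j=\bra{\psi_j}F_\beta\ket{\chi_j},\qquad
 \psi_j=S_0Q_{j-1}\ket\mu,\qquad
 \chi_j=S_0(Q_j+\dots+Q_n)\ket\mu .
\end{equation}
As a function of $\kappa$, $f_j$ extends to the entire function $\bra{\psi_j(\bar z)}F_\beta\ket{\chi_j(z)}$. Take $z=\kappa-i\sigma$ with $\sigma\ge0$, and let $m^2$ be the largest squared mass in group $j-1$. The evolution equation gives $d\|\chi_j\|^2/dx=-2\sigma\bra{\chi_j}M\ket{\chi_j}$, and the opposite sign for $\psi_j(\bar z)$. Hence, at $x=L$,
\begin{equation}
 \|\chi_j(z)\|\le\sqrt{d_\mu}\,e^{-\sigma(m^2+g_j)L},\qquad
 \|\psi_j(\bar z)\|\le e^{\sigma m^2L}.
\end{equation}
The two vectors are orthogonal, so $F_\beta$ can be replaced by $F_\beta-\frac12$. It follows that $|f_j(z)|\le\frac12\sqrt{d_\mu}\,e^{-\sigma g_jL}$. By Cauchy's theorem, $i\int_0^\infty f_j(\kappa-i\sigma)\,d\sigma$ is a primitive of $f_j(\kappa)$, and its modulus is at most $\sqrt{d_\mu}/(2g_jL)$. An integration by parts gives $2|\langle f_j\rangle|\le\sqrt{d_\mu}\,\Var w/(g_jL)$, which completes the proof of Eq.~\eqref{eq:error}.

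Two choices of groups are useful. If each heavy state forms its own group, Eq.~\eqref{eq:avg} becomes, for an active flavour,
\begin{equation}
 P_\beta=\big\langle|\bra\beta S_0\Pi\ket\mu|^2\big\rangle
 +\sum_{j\ge4}|U_{\beta j}|^2|U_{\mu j}|^2 .
\end{equation}
In uniform matter this is the formula of Ref.~\cite{FMN}. No expansion in the mixing has been made, and the proof is the same for any initial flavour.

From now on we put instead all heavy states in a single group. Only the gap $g$ between light and heavy states then enters Eq.~\eqref{eq:error}, which becomes independent of $N$ and of the heavy splittings. As an example, take $L=1300$~km, a constant density of $3~\text{g/cm}^3$, $d_\mu=0.01$ and a weight flat in $|\Delta-\pi/2|<0.25$. The error is then below $1.7\times10^{-3}~\eVq/g$.

\subsection{Upper limit on the $\tau$--sterile mixing}

With one heavy group, Eq.~\eqref{eq:avg} has the form
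\begin{equation}
 P_\beta=\tr F_\beta(\rho_\Pi+\rho_Q),\qquad
 \tr\rho_Q=h,\qquad\tr\rho_\Pi=1-h,
 \label{eq:rho}
\end{equation}
where $h=d_\mu$, and $\rho_\Pi$, $\rho_Q$ are positive matrices supported on the light and on the heavy states. We will use nothing else. In what follows the index $\alpha$ runs over $e$ and $\mu$ only.

For any two numbers $y_e,y_\mu\in(0,1]$, define
\begin{equation}
 A=1+\sum_\alpha\Big(\frac1{y_\alpha}-1\Big)d_\alpha,\qquad
 Z=1-h-\sum_\alpha(1-y_\alpha)(P_\alpha-hd_\alpha).
\end{equation}
Then
\begin{equation}
 d_\tau\,(Z-hA)\le A\,(Z-P_\tau),
 \label{eq:master}
\end{equation}
and consequently
\begin{equation}
 \boxed{\;d_\tau\le d_*\equiv
 \inf_{y_e,\,y_\mu:\ Z>hA}\ \frac{A\,(Z-P_\tau)}{Z-hA}\;}
 \label{eq:limit}
\end{equation}

To prove Eq.~\eqref{eq:master}, split $P_\beta=\ell_\beta+\eta_\beta$ into its light and heavy parts. For an active flavour
\begin{equation}
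 \eta_\beta\le h\,\|Q\ket\beta\|^2=hd_\beta,
 \qquad\text{so that}\qquad \ell_\beta\ge P_\beta-hd_\beta .
 \label{eq:heavy}
\end{equation}
If $d_\tau>0$, consider the unit vector $u=Q\ket\tau/\sqrt{d_\tau}$. It has $u_\tau=\sqrt{d_\tau}$ and $|u_\alpha|^2\le d_\alpha$, and it is orthogonal to every light vector $\psi$. We isolate the $\tau$ term in $\langle u|\psi\rangle=0$ and apply the Cauchy--Schwarz inequality:
\begin{equation}
 d_\tau|\psi_\tau|^2\le
 \Big(\|F_su\|^2+\sum_\alpha\frac{|u_\alpha|^2}{y_\alpha}\Big)
 \Big(\|F_s\psi\|^2+\sum_\alpha y_\alpha|\psi_\alpha|^2\Big).
\end{equation}
The first bracket equals $1-d_\tau+\sum_\alpha(1/y_\alpha-1)|u_\alpha|^2$, which is at most $A-d_\tau$. Summing over a decomposition of $\rho_\Pi$ into such vectors, we get
\begin{equation}
 d_\tau\ell_\tau\le(A-d_\tau)\Big(1-h-\ell_\tau-\sum_\alpha(1-y_\alpha)\ell_\alpha\Big),
\end{equation}
which is trivially true for $d_\tau=0$ as well. Moving $\ell_\tau$ to the left and using Eq.~\eqref{eq:heavy} on both sides gives $A(P_\tau-hd_\tau)\le(A-d_\tau)Z$. This is Eq.~\eqref{eq:master}.

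The evolution inside each group has played no role. The limit therefore survives non-standard potentials, and decoherence within a group. It also holds for a mixed beam, if $h$ is taken to be the heavy fraction of that beam.

\subsection{Optimality of the limit}
\label{sec:opt}

Suppose that the four probabilities come from some model of the form~\eqref{eq:rho}, with $P_s>0$, and that $0<d_*<1-d_e-d_\mu$. We will construct a model with $N\le2$ that has the same $d_e$, the same $d_\mu$ and the same four probabilities, and in which $d_\tau=d_*$.

Let $t<1-d_e-d_\mu$ be a trial value of $d_\tau$, not smaller than the true one, and put $d_s=1-d_e-d_\mu-t$. With $d_\tau=t$, Eq.~\eqref{eq:master} can be rewritten as
\begin{equation}
 t\,(P_\tau-ht)\le
 \Big(d_s+\sum_\alpha\frac{d_\alpha}{y_\alpha}\Big)
 \Big(P_s-hd_s+\sum_\alpha y_\alpha(P_\alpha-hd_\alpha)\Big).
 \label{eq:product}
\end{equation}
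We first minimize the right-hand side. Define $\xi>0$ and three numbers $u_e,u_\mu,u_s\ge0$ by
\begin{equation}
 u_\alpha^2=\min\Big(d_\alpha,\frac{P_\alpha}{\xi}\Big),\qquad
 u_s^2=\frac{P_s}{\xi},\qquad u_e^2+u_\mu^2+u_s^2=1-t .
 \label{eq:u}
\end{equation}
The sum of squares decreases strictly from infinity to zero as $\xi$ grows. Hence $\xi$ is unique and continuous in $t$. Furthermore $\xi\ge h$, because Eq.~\eqref{eq:heavy} implies
\begin{equation}
 P_s+\sum_\alpha\min(hd_\alpha,P_\alpha)\ge\eta_s+\eta_e+\eta_\mu
 =h-\eta_\tau\ge h(1-t).
\end{equation}
The following quantities are therefore real:
\begin{equation}
 a_\beta=\sqrt{P_\beta-hu_\beta^2}\quad(\beta=e,\mu,s),\qquad
 W(t)=u_ea_e+u_\mu a_\mu+u_sa_s .
\end{equation}
In terms of them, the two brackets in Eq.~\eqref{eq:product} are
\begin{equation}
\begin{split}
 &u_s^2+\sum_\alpha\frac{u_\alpha^2}{y_\alpha}
 +\sum_\alpha\Big(\frac1{y_\alpha}-1\Big)(d_\alpha-u_\alpha^2),\\
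 &a_s^2+\sum_\alpha y_\alpha a_\alpha^2
 +h\sum_\alpha(1-y_\alpha)(d_\alpha-u_\alpha^2).
\end{split}
\label{eq:brackets}
\end{equation}
The last sum in each line is non-negative. By the Cauchy--Schwarz inequality, the product is thus at least $W^2$.

To reach this value, let $B$ be the set of flavours $\alpha$ with $P_\alpha\le\xi d_\alpha$, and note that
\begin{equation}
 a_\beta=\sqrt{\xi-h}\;u_\beta\qquad\text{for }\beta\in B\cup\{s\}.
 \label{eq:prop}
\end{equation}
Choose $y_\alpha=1$ for $\alpha\in B$, and $y_\alpha=\sqrt{\xi-h}\,u_\alpha/a_\alpha<1$ otherwise. (If $\xi=h$ or $d_\alpha=0$, the vanishing factor is sent to zero as a limit.) The last sums in Eq.~\eqref{eq:brackets} then vanish, and the Cauchy--Schwarz inequality is saturated. Hence Eq.~\eqref{eq:master} holds for all $y_e,y_\mu$ if and only if
\begin{equation}
 t\,(P_\tau-ht)\le W(t)^2 .
 \label{eq:W}
\end{equation}

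At $t=d_*$, Eq.~\eqref{eq:master} holds by definition when $Z>hA$. It also holds when $Z\le hA$, since it is true for the actual $d_\tau\le d_*$ and its left-hand side does not increase with $t$. For $t>d_*$ it fails for some $y_e,y_\mu$. By continuity, Eq.~\eqref{eq:W} is an equality at $t=d_*$.

We now build the model. Take $t=d_*$, $u_\tau=\sqrt{d_*}$ and $a_\tau=\sqrt{P_\tau-hd_*}$, so that $u_\tau a_\tau=W$. In a flavour basis $(e,\mu,\tau,s,s')$ define
\begin{equation}
\begin{split}
 u&=(u_e,\,u_\mu,\,u_\tau,\,u_s,\,0),\qquad
 \psi=(-a_e,\,-a_\mu,\,a_\tau,\,-a_s,\,0),\\
 v&=(v_e,\,v_\mu,\,0,\,v_s,\,v_{s'}),\qquad
 v_\alpha=\sqrt{d_\alpha-u_\alpha^2},\qquad
 v_s=-\frac{u_ev_e+u_\mu v_\mu}{u_s}.
\end{split}
\end{equation}
Since $v_e^2+v_\mu^2=u_s^2-d_s\le u_s^2$, we have $v_e^2+v_\mu^2+v_s^2\le u_s^2+u_e^2+u_\mu^2\le1$. We can therefore choose $v_{s'}$ so that $v$ is a unit vector.

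By construction, $u$ is a unit vector orthogonal to $\psi$ and to $v$. The vectors $v$ and $\psi$ are orthogonal too, by Eq.~\eqref{eq:prop} and because $v_\alpha=0$ outside $B$. It follows that
\begin{equation}
 Q=uu^\dagger+vv^\dagger,\qquad\rho_\Pi=\psi\psi^\dagger,\qquad
 \rho_Q=h\,uu^\dagger
\end{equation}
is a $(3+2)$ model of the form~\eqref{eq:rho}. Its mixings are $(d_e,d_\mu,d_*)$, and its probabilities are $a_\beta^2+hu_\beta^2=P_\beta$.

This final state can be produced by ordinary vacuum oscillations of a narrow-band beam. Let $p,p'$ be orthonormal vectors in one group, and split off the mass eigenstate $k=\cos\theta\,p+e^{i\delta}\sin\theta\,p'$ with phase $\Delta$. The evolution $1+(e^{-2i\Delta}-1)kk^\dagger$ gives $p$ a component along $p'$ of modulus $|\sin2\theta\sin\Delta|$, with a relative phase that is set by $\delta$. For $\Delta=\pi/2$ every direction is reached. One splitting in each group thus sends $\Pi\ket\mu$ to $\psi$ and $Q\ket\mu$ to $\sqrt h\,u$, up to phases.

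No limit stronger than Eq.~\eqref{eq:limit} can therefore be deduced from $d_e$, $d_\mu$ and the four probabilities. Any improvement needs further input, such as the energy dependence of the rates.

The result is simplest when
\begin{equation}
 P_\alpha d_s\ge P_sd_\alpha\qquad(\alpha=e,\mu).
 \label{eq:cond}
\end{equation}
In this case $u_\alpha^2=d_\alpha$, so that $v$ and $s'$ can be dropped and one sterile neutrino saturates the limit. With $p_\beta=P_\beta-d_\mu d_\beta$, Eq.~\eqref{eq:W} becomes
\begin{equation}
 d_\tau p_\tau\le
 \Big(\sqrt{d_ep_e}+\sqrt{d_\mu p_\mu}+\sqrt{d_sp_s}\Big)^2 .
 \label{eq:quad}
\end{equation}
This is a closure condition for a quadrangle. It resembles the unitarity quadrangles of four-neutrino mixing (see, for example, Ref.~\cite{VB}), but its sides contain measured rates and it holds for every $N$. To leading order in $d_e$, $d_\mu$ and $P_s$ it gives
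\begin{equation}
 \sqrt{d_*}\simeq
 \frac{\sqrt{P_s-d_\mu}+\sqrt{d_\mu P_\mu}+\sqrt{d_eP_e}}{\sqrt{P_\tau}} .
 \label{eq:lead}
\end{equation}
The last two terms in the numerator are the whole cost of not knowing the phases.

\section{The CNGS beam and the OPERA data}
\label{sec:cngs}

The CNGS had a baseline of $730$~km and a mean energy of about $17$~GeV. OPERA collected $17.97\times10^{19}$ protons on target and found 10 $\nu_\tau$ candidates, over an expected background of $2.0\pm0.4$ events. The expected signal was $6.8$ events for maximal two-family mixing and $\Dma=2.5\times10^{-3}~\eVq$, with a systematic error of 20\%~\cite{OPERA18,OPERA19}. In any other model the mean number of candidates is therefore
\begin{equation}
 \bar n=2.0+6.8\,\frac{\langle P_{\mu\tau}\rangle}{\langle\sin^2\Delta\rangle},
 \label{eq:rate}
\end{equation}
where the averages use the weight of the $\tau$ sample. Our bound will hold at each energy, so we do not need the shape of this weight.

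We keep $\Dma$ at the above value, since its uncertainty is negligible against the 20\% error. The 2\% $\bar\nu_\mu$ component of the beam obeys the same inequalities as $\nu_\mu$, and we neglect the $\nu_e$ component, which is below 1\%. We take isoscalar rock with a density of at most $3~\text{g/cm}^3$. We also take $E>2.5$~GeV, well below the threshold of $3.5$~GeV for $\tau$ production on a free nucleon. Then
\begin{equation}
 V_nL\le0.212,\qquad\Delta<0.93,\qquad\frac{\tan(\Delta/2)}{\Delta}<0.54 .
 \label{eq:inputs}
\end{equation}

\section{The $\nu_\mu\to\nu_\tau$ channel at the CNGS}
\label{sec:app}

\subsection{Oscillations with $\theta_{24}=0$}

In vacuum, and for $\theta_{14}=\theta_{24}=0$, the probabilities do not depend on the sterile mass~\cite{CFP,BL}. In matter they do, because the potential drives transitions to the new states, possibly resonant ones. We now bound this effect for all masses at once, with no averaging and no gap.

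Assume $d_\mu=0$, $\Delta\le\pi/2$, and that $\ket\mu$ is an eigenvector of $V(x)$, as in Eq.~\eqref{eq:V}. Put $\bar V=\max_x\|QV\Pi\|$, and let $\vartheta,\lambda\in[0,\pi/2]$ satisfy
\begin{equation}
 \sin^2\vartheta=d_\tau,\qquad
 \sin\lambda\ge\bar VL\,\frac{\tan(\Delta/2)}{\Delta}.
\end{equation}
Then, for any $N$, any sterile masses and any phases,
\begin{equation}
 \boxed{\;P_{\mu\tau}\le\cos^2(\vartheta-\lambda)\,\sin^2\Delta
 \qquad\text{whenever }\vartheta\ge\lambda\;}
 \label{eq:allmass}
\end{equation}

To prove it, write $\phi(x)=S(x)\ket\mu=\phi_\mu\ket\mu+\phi_\perp$, with $\|\phi_\perp\|=\sin\omega$. Since $d_\mu=0$, the state $\ket\mu$ is made of $\nu_1,\nu_2,\nu_3$ only. The norm of $(1-F_\mu)H\ket\mu$ is the standard deviation of $\kappa M$ in this state, and is at most $\kappa\Dma/2=\Delta/L$. Hence
\begin{equation}
 \Big|\frac{d\cos^2\omega}{dx}\Big|
 =2\,\big|\mathrm{Im}\,\phi_\mu^*\bra\mu H\ket{\phi_\perp}\big|
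 \le\frac{2\Delta}{L}\cos\omega\sin\omega .
\end{equation}
This gives $\omega(x)\le\Delta\,x/L$, by the argument of Mandelstam and Tamm~\cite{MT}.

The new states are fed only through $QH\Pi=QV\Pi$, which annihilates $\ket\mu$. Their own masses drop out of the norm of $Q\phi$, which obeys $d\|Q\phi\|/dx\le\bar V\sin\omega$. Integrating from $Q\phi(0)=0$, we get
\begin{equation}
 \|Q\phi(L)\|\le\bar VL\,\frac{1-\cos\Delta}{\Delta}
 \le\sin\lambda\,\sin\Delta .
\end{equation}
We can thus write $\|Q\phi(L)\|=\sin\lambda'\sin\Delta$ with $0\le\lambda'\le\lambda$. Since $Q\phi_\perp=Q\phi$ and $\|\phi_\perp\|\le\sin\Delta$, we also have $\|\Pi\phi_\perp\|\le\cos\lambda'\sin\Delta$. Finally,
\begin{equation}
 |\langle\tau|\phi\rangle|=|\langle\tau|\phi_\perp\rangle|
 \le\cos\vartheta\,\|\Pi\phi_\perp\|+\sin\vartheta\,\|Q\phi_\perp\|
 \le\cos(\vartheta-\lambda')\sin\Delta,
\end{equation}
and Eq.~\eqref{eq:allmass} follows from $\lambda'\le\lambda\le\vartheta$.

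If $d_e=0$ as well, Eq.~\eqref{eq:V} gives $QV\Pi=-V_nQF_\tau\Pi$, whose norm is $V_n\sin\vartheta\cos\vartheta\le V_n/2$. By Eq.~\eqref{eq:inputs} we can then use
\begin{equation}
 \lambda=3.3^\circ
 \label{eq:lambda}
\end{equation}
over the whole $\tau$ sample.

\subsection{Oscillations with $\theta_{24}\ne0$}
\label{sec:blind}

Some assumption on $\theta_{24}$ is unavoidable in a rate analysis at the CNGS. Consider the averaged $(3+1)$ model in vacuum, with $\theta_{13}=\theta_{14}=0$, $\theta_{23}=45^\circ$, no phases and no solar splitting. The light $\nu_\tau$ amplitude is $-c_{24}(s_{24}s_{34}\cos\Delta+ic_{34}\sin\Delta)$, up to a phase, and the heavy state adds $d_\mu d_\tau$ to the probability. With $q=\langle\sin^2\Delta\rangle$,
\begin{equation}
 P_\mu=c_{24}^4(1-q)+s_{24}^4,\qquad
 P_\tau=c_{24}^2\big[c_{34}^2\,q+s_{34}^2s_{24}^2(2-q)\big].
\end{equation}
For $s_{24}^2=q/(2-q)$ we obtain $P_\tau=c_{24}^2\,q$, whatever the value of $\theta_{34}$.

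At the CNGS $q$ is of order $10^{-2}$; for example, $\sin^2\Delta=0.018$ at $17$~GeV. The cancellation thus occurs at $\theta_{24}\approx5^\circ$, where the $\tau$ rate is within about 1\% of the standard one. No increase in flux removes it. This accounts for the poor sensitivity found in Ref.~\cite{Donini} for $\delta_3=0$.

\section{Sensitivity to $(3+N)$ sterile neutrinos}
\label{sec:results}

\subsection{A limit from OPERA for all masses}

Take $d_e=d_\mu=0$. For $\vartheta\ge3.3^\circ$, Eqs.~\eqref{eq:rate}, \eqref{eq:allmass} and~\eqref{eq:lambda} give
\begin{equation}
 \bar n\le2.0+6.8\cos^2(\vartheta-3.3^\circ).
\end{equation}
We exclude a model if it makes the observation of 10 or more candidates too unlikely. Let $\pi_k=e^{-\bar n}\bar n^k/k!$ and $T=\sum_{k\ge10}\pi_k$. Following Ref.~\cite{CH}, we average $T$ over a Gaussian uncertainty in the mean, of variance $\sigma_n^2=0.4^2+[0.2(\bar n-2.0)]^2$. Since $dT/d\bar n=\pi_9$, the average is
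\begin{equation}
 \bar T=T+\frac{\sigma_n^2}{2}(\pi_8-\pi_9)
 +\frac{\sigma_n^4}{8}(\pi_6-3\pi_7+3\pi_8-\pi_9)+\dots
\end{equation}
For $\bar n=6.0$ the terms are $0.0839+0.0138-0.0009\simeq0.097$. For $\bar n=5.2$ they are $0.0397+0.0088-0.0004\simeq0.048$.

We therefore need $\cos^2(\vartheta-3.3^\circ)>4.0/6.8$ at 90\% CL, and $\cos^2(\vartheta-3.3^\circ)>3.2/6.8$ at 95\% CL. The corresponding limits on $\vartheta=\theta_{34}$ are $43.2^\circ$ and $50.0^\circ$, that is,
\begin{equation}
 \boxed{\;\sum_{j\ge4}|U_{\tau j}|^2<0.47\ \ (90\%\ \text{CL}),\qquad
 \sum_{j\ge4}|U_{\tau j}|^2<0.59\ \ (95\%\ \text{CL})\;}
 \label{eq:result}
\end{equation}
These one-sided limits hold for any number of sterile states and any spectrum in Eq.~\eqref{eq:H}, including states that are degenerate or resonant with the known ones.

\begin{table}[t]\centering
\begin{tabular}{|l|c|c|c|c|}
\hline\hline
Data & $N$ & Masses & Assumption & Limit on $d_\tau$\\
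\hline
DeepCore~\cite{DeepCore} & 1 & $\Delta m^2_{41}\ge1~\eVq$ & $d_e=0$ & 0.0574\\
Astrophysical~\cite{BL} & 1 & any & $d_e=d_\mu=0$ & 0.88\\
OPERA, this work & any & any & $d_e=d_\mu=0$ & 0.47 (0.59)\\
\hline\hline
\end{tabular}
\caption{\label{tab:limits}\sl Limits on the $\tau$--sterile mixing at 90\% CL. The value in parentheses is at 95\% CL.}
\end{table}

In Tab.~\ref{tab:limits} we compare them with earlier results. Ref.~\cite{BL} uses the threshold $\Delta\chi^2=2.71$, which corresponds to a one-sided 95\% CL. The fair comparison is thus between $0.88$ and $0.59$. That analysis also has a variant with small non-zero $d_e$ and $d_\mu$, which the OPERA rate cannot match, for the reason given in Sec.~\ref{sec:blind}.

The neutral-current samples of MINOS and NOvA are much larger than the OPERA $\tau$ sample, and MINOS has also analysed the degenerate case $m_4=m_1$~\cite{MINOS}. We expect that a dedicated all-mass fit of these samples would improve on Eq.~\eqref{eq:result}. It would require the detector response, and we have not attempted it.

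\subsection{The optimal limit for $\theta_{24}\ne0$}

We now use Eq.~\eqref{eq:limit} to see where a rate measurement remains useful in the averaged regime when $\theta_{24}\ne0$. For illustration we take $d_e=P_e=0$, and we parametrize the measured probabilities as
\begin{equation}
 P_\mu=c_{24}^4(1-q)+s_{24}^4,\qquad P_\tau=r\,c_{24}^4\,q .
\end{equation}
Here $q$ is the observed depth of the atmospheric $\nu_\mu$ disappearance, and $r\le1$ is the fraction of it that reappears as $\nu_\tau$. The value $r=1$ is a null result up to the common normalization $c_{24}^4$. The probability $P_\tau$ can be obtained either from $\tau$ events or from the neutral-current rate, which measures $P_e+P_\mu+P_\tau$. In both cases all probabilities must refer to the same weight $w$.

Substitution shows that Eq.~\eqref{eq:quad} is saturated for
\begin{equation}
\begin{split}
 \sqrt{p_\tau}&=c_{24}\big(c_{34}\sqrt q+s_{24}s_{34}\sqrt{1-q}\big),\\
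 \sqrt{p_s}&=c_{24}\big(s_{34}\sqrt q-s_{24}c_{34}\sqrt{1-q}\big),
\end{split}
\end{equation}
and it is violated if $P_\tau$ is larger at the same $P_\mu$. With $t_{34}=\tan\theta_{34}$, the allowed region is thus $k_2t_{34}^2-2k_1t_{34}-k_0\le0$, where
\begin{equation}
 k_2=c_{24}^2qr-s_{24}^2(2-q),\qquad
 k_1=s_{24}\sqrt{q(1-q)},\qquad k_0=q(1-c_{24}^2r).
\end{equation}
For $k_2\le0$ the inequality gives no limit. For $k_2>0$ it gives
\begin{equation}
 t_{34}\le t_*=\frac{k_1+\sqrt{k_1^2+k_0k_2}}{k_2},\qquad
 d_*=\frac{c_{24}^2\,t_*^2}{1+t_*^2}.
 \label{eq:closed}
\end{equation}
Condition~\eqref{eq:cond} reads $s_{24}t_*\sqrt q\le\sqrt{1-q}$. When it is satisfied, Eq.~\eqref{eq:closed} is the optimal limit for every $N$.

\begin{table}[t]\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
 & $q=0.018$ & $q=0.1$ & $q=0.5$ & $q=0.9$ & $q=0.98$\\
\hline
$r=1$    & no limit & 0.37 & 0.058 & 0.019 & 0.013\\
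$r=0.98$ & no limit & 0.40 & 0.089 & 0.044 & 0.035\\
$r=0.90$ & no limit & 0.50 & 0.19  & 0.13  & 0.12\\
\hline\hline
\end{tabular}
\caption{\label{tab:opt}\sl The limit $d_*$ of Eq.~\eqref{eq:closed}, for $d_\mu=0.01$ and $d_e=P_e=0$. The first column corresponds to the mean CNGS energy. The entries are values of the formula, and not forecasts for a particular detector.}
\end{table}

Some values are given in Tab.~\ref{tab:opt}, where all numerical entries satisfy condition~\eqref{eq:cond}. As a check, take $q=0.5$, $r=1$ and $y_\mu=1/66$ directly in Eq.~\eqref{eq:limit}. Then $A=1.65$, $Z=0.507375$ and $P_\tau=0.49005$, which gives $d_\tau\le0.0582$, in agreement with the table.

The table shows that the depth of the oscillation is decisive. For $q\ge0.9$, establishing $r\ge0.98$ would give $d_\tau\le0.044$. This is comparable to the best present limits, and it would need no assumption on the number of sterile states, on the phases or on the flavour structure of the matter potential. For a realistic beam, $P_e$ and $d_e$ are included through Eq.~\eqref{eq:limit}, and the finite sterile masses through Eq.~\eqref{eq:error}.

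\section{Conclusions}
\label{sec:concl}

The mixing of $\nu_\tau$ with sterile neutrinos is usually constrained by fitting one sterile state over a chosen range of masses. We have derived bounds that hold for any number of states and to all orders in the mixing.

When the new states mix with $\nu_\tau$ only, the $\tau$ appearance probability in matter obeys Eq.~\eqref{eq:allmass} for every sterile spectrum. The OPERA counts then give $\sum_{j\ge4}|U_{\tau j}|^2<0.47$ at 90\% CL and $0.59$ at 95\% CL. This improves on the value $0.88$, the only limit quoted for all masses that we know of. It is much weaker than the dedicated limits at the eV scale.

For general mixing in the averaged regime, Eq.~\eqref{eq:limit} is the strongest limit that follows from the rates of a $\nu_\mu$ beam and from the sterile mixing of $\nu_e$ and $\nu_\mu$. Two sterile neutrinos suffice to saturate it, and one suffices under condition~\eqref{eq:cond}. The corrections due to finite masses are bounded by Eq.~\eqref{eq:error}, for any density profile. At the CNGS, a mixing $\theta_{24}\approx5^\circ$ can hide any value of $\theta_{34}$ from the total rate. Near the oscillation maximum this freedom disappears, and the limit from a null result can approach the size of the $\nu_\mu$--sterile mixing itself.

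\end{document}
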